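\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[The multispecies PushTASEP: A telescoping proof]
{The inhomogeneous multispecies PushTASEP:\\ A telescoping proof of stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer and Martin showed that the stationary distribution of the multispecies
PushTASEP on a ring with site-dependent rates is proportional to the ASEP
polynomials at $q=1$ and $t=0$. We give a short proof directly from the
relations defining these polynomials. A transition of the process is one pass
of bubble sort, and the relations convert this pass into an operator on the
parameters. The balance equations then reduce to a telescoping sum around a
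cycle. We also obtain a self-contained proof of the form of the theorem which
uses multiline diagrams.
\end{abstract}

\maketitle

\section{Introduction}

The ASEP polynomials $f_\eta(x_1,\dots,x_n;q,t)$ were introduced by
Cantini--de Gier--Wheeler~\cite{CdGW15} and named by
Chen--de Gier--Wheeler~\cite{CdGW20}. They are defined by exchange relations
of Knizhnik--Zamolodchikov (KZ) type \cite{KT07}, and when $q$ and all the
$x_i$ equal $1$ they give the stationary weights of the multispecies ASEP on a
ring. Ayyer and Martin \cite[Theorem 1]{AM23} found a process whose stationary
weights are these polynomials for arbitrary positive $x_i$, at $q=1$ and
$t=0$. It is the multispecies PushTASEP in which site $j$ has rate $1/x_j$.

Several proofs are known. The one in \cite{AM23} builds a Markov chain on the
multiline diagrams of Ferrari--Martin~\cite{FM07} and finds its time reversal.
It then shows that this chain projects to the PushTASEP, by a case analysis
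from \cite{FM06}, and applies the multiline formula for $f_\eta$ of
Corteel--Mandelshtam--Williams~\cite{CMW22}. Ayyer--Martin--Williams
\cite{AMW25} use that formula to treat systems whose species are all distinct,
and reach the general case through a recolouring identity for ASEP polynomials
at $q=1$. Ben Dali--Williams~\cite{BDW26} follow the same strategy for
interpolation polynomials. Aggarwal--Nicoletti--Petrov~\cite{ANP23} obtain the
stationary measure from the Yang--Baxter equation for vertex models on a
cylinder, and Ayyer--Kuniba~\cite{AK25,AK26} express the generator through
commuting fused transfer matrices. These later works also allow $t>0$, which
we do not consider.

In this note we check the balance equations directly, for all particle
contents at once. The proof needs no combinatorial formula for $f_\eta$, no
auxiliary chain, no recolouring and no Yang--Baxter equation. Its only
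calculation is an identity between operators on rational functions
(Proposition~\ref{prop:identity}), in which the particles do not appear.

Some of the ingredients are familiar. Stationarity is deduced from exchange
relations in \cite{CdGW15} for the homogeneous ASEP, and by
Defant~\cite{Def24} for stoned exclusion processes. The parallel between
sorting operators and Demazure operators is classical. Carrying a variable
around the ring, as we do in Lemma~\ref{lem:bell}, is the usual construction
of scattering matrices (see for example \cite{ZJ09}), and the resulting
operators are limits of Cherednik operators. The cancellation in
Proposition~\ref{prop:identity} resembles the cyclic relations among divided
differences of Fomin--Kirillov~\cite{FK99}. We are not aware of an earlier
appearance of that proposition, or of this route to the theorem.

\subsection{Main results}

Fix a partition $\lambda=\langle 0^{m_0},1^{m_1},\dots,s^{m_s}\rangle$ with
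$n$ entries, of which $m_r$ equal $r$, and put $M_r=m_r+\dots+m_s$. We assume
$m_0\geq1$, as is needed for the dynamics to be defined. The state space
$\Omega_\lambda$ consists of the rearrangements $\eta=(\eta_1,\dots,\eta_n)$
of $\lambda$. The sites $1,\dots,n$ lie clockwise on a ring and are read
modulo $n$. The entry $\eta_j$ is the species at site $j$, with $0$ standing
for a vacancy.

Let $x_1,\dots,x_n$ be positive. Site $j$ carries a bell of rate $1/x_j$,
which has no effect if $j$ is vacant. Otherwise the particle at $j$ leaves its
site empty and travels clockwise to the first site with a strictly smaller
entry, where it settles. If it displaces a particle, that particle travels on
by the same rule, and so on until a vacancy is filled. All of this is a single
transition, and we write $B_j\eta$ for the result. For example,
\[
B_6\,(1,3,0,2,0,3,1)=(1,3,1,2,0,0,3).
\]

We write $x=(x_1,\dots,x_n)$, and denote by $e_m$ the elementary symmetric
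polynomials and by $P_\lambda$ the Macdonald polynomial.

\begin{thm}[Ayyer--Martin]
\label{thm:main}
The multispecies PushTASEP with content $\lambda$ has a unique stationary
distribution $\pi$, and for $\eta\in\Omega_\lambda$,
\[
\pi(\eta)=\frac{f_\eta(x;1,0)}{Z_\lambda},
\qquad\text{where}\quad
Z_\lambda=P_\lambda(x;1,0)=\prod_{r=1}^{s}e_{M_r}(x).
\]
\end{thm}

(The upper limit of the product is misprinted as $s-1$ in the statement in
\cite{AM23}. It appears correctly in Section 4 of that paper.)

In Section~\ref{sec:sorting} we write both the dynamics and the definition of
the ASEP polynomials in terms of sorting operators. In
Section~\ref{sec:stationary} we prove Theorem~\ref{thm:main}. The theorem is
also given in \cite{AM23} with sums over multiline diagrams in place of the
$f_\eta$. Section~\ref{sec:multiline}, which is not needed for
Theorem~\ref{thm:main}, proves that version without using any result about
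ASEP or Macdonald polynomials.

\section{Sorting operators and ASEP polynomials}
\label{sec:sorting}

We regard the $x_i$ as indeterminates until the last step, and work with
vectors $G=\sum_\eta g_\eta[\eta]$ whose coefficients lie in
$\QQ(x_1,\dots,x_n)$. A map on configurations acts linearly on such vectors
through the symbols $[\eta]$. A $\QQ$-linear operator on rational functions
acts through the coefficients. \emph{Operators of the first kind commute with
operators of the second kind.} The balance equations of the PushTASEP are
\begin{equation}
\label{balance}
\sum_{j=1}^n \frac1{x_j}\,(B_jG-G)=0.
\end{equation}

\subsection{The dynamics}

For $1\leq i<n$, let $\sigma_i$ put the entries in positions $i$ and $i+1$
into weakly decreasing order. Let $\rho\eta=(\eta_n,\eta_1,\dots,\eta_{n-1})$.

\begin{lem}
\label{lem:sort}
On $\Omega_\lambda$ we have $B_1=\rho\,\sigma_{n-1}\cdots\sigma_1$ and
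$B_{j+1}\rho=\rho B_j$.
\end{lem}

\begin{proof}
Apply $\sigma_1,\sigma_2,\dots$ in turn, and follow a travelling entry which
starts as $\eta_1$. Under $\sigma_{k-1}$ it meets $\eta_k$. The larger of the
two stays in position $k-1$ and the smaller travels on. This is the pushing
rule at site $k$, recorded one place to the left. Once the travelling entry is
$0$ it displaces nothing, and since $m_0\geq1$ it is $0$ by the end of the
pass. Then $\rho$ moves each recorded entry back to its site and puts the $0$
at site $1$. The second identity is the rotation invariance of the rule.
\end{proof}

\begin{lem}
\label{lem:unique}
For positive $x_1,\dots,x_n$, the stationary distribution $\pi$ is unique, and
every real solution of \eqref{balance} is a multiple of it.
\end{lem}

\begin{proof}
If $j<n$ and $\eta_j>\eta_{j+1}$, then $B_j$ raises the entry at $j+1$ and
lowers only the entry at $j$. So it increases $(\eta_n,\dots,\eta_1)$ in
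lexicographic order. Hence the weakly increasing configuration can be reached
from every state. The chain is therefore finite with exactly one closed class,
which gives both claims.
\end{proof}

\subsection{The ASEP polynomials}

Let $\tau_{jk}$ exchange the variables $x_j$ and $x_k$, and write
$\tau_i=\tau_{i,i+1}$. Let $\eta^i$ be $\eta$ with its entries in positions
$i$ and $i+1$ exchanged, and put
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,(1-\tau_i),\qquad 1\leq i<n.
\]
The \emph{ASEP polynomials} $(f_\eta)_{\eta\in\Omega_\lambda}$ are the
homogeneous polynomials of degree $|\lambda|$ over $\QQ(q,t)$ which satisfy
\begin{align}
T_if_\eta&=f_{\eta^i} &&\text{if }\eta_i>\eta_{i+1},\label{def1}\\
T_if_\eta&=tf_\eta &&\text{if }\eta_i=\eta_{i+1},\label{def2}\\
q^{\eta_n}f_\eta(x_1,\dots,x_n)&=f_{\rho\eta}(qx_n,x_1,\dots,x_{n-1}),
\label{def3}
\end{align}
normalised so that $x^\lambda$ has coefficient $1$ in $f_\lambda$; see
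\cite{CdGW15} or \cite[Section 1]{CMW22}. Their coefficients are regular at
$(q,t)=(1,0)$, as the statement of Theorem~\ref{thm:main} presupposes. Beyond
the definition we use two standard facts, and these only to name the
normalising constant:
\begin{equation}
\label{norm}
\sum_{\eta\in\Omega_\lambda}f_\eta=P_\lambda,
\qquad
P_\lambda(x;1,t)=\prod_{r=1}^s e_{M_r}(x).
\end{equation}
For the first see \cite{CdGW15} or \cite[Section 1]{CMW22}. The second is
\cite[VI, (4.14)]{Mac95}, since $(M_1,\dots,M_s)$ is the conjugate of
$\lambda$.

From now on $q=1$ and $t=0$. Then $1+T_i$ is the \emph{Demazure operator}
\[
D_i=\frac{1}{x_i-x_{i+1}}\,(x_i-x_{i+1}\tau_i).
\]
It fixes every function symmetric in $x_i$ and $x_{i+1}$, and its image
consists of such functions, so $D_i^2=D_i$. We also need the rotation
$\omega=\tau_{n-1}\cdots\tau_1$, which acts by
$\omega g=g(x_n,x_1,\dots,x_{n-1})$. Call $G$ a \emph{KZ vector} if
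\begin{equation}
\label{KZ}
\sigma_iG=D_iG\quad(1\leq i<n)
\qquad\text{and}\qquad
\rho G=\omega G.
\end{equation}

\begin{lem}
\label{lem:KZ}
$F=\sum_{\eta\in\Omega_\lambda}f_\eta(x;1,0)\,[\eta]$ is a KZ vector.
\end{lem}

\begin{proof}
The coefficient of $[\eta]$ in $\sigma_iF$ is $f_\eta+f_{\eta^i}$, $f_\eta$ or
$0$, according as $\eta_i$ is greater than, equal to or less than
$\eta_{i+1}$. In the first two cases this is $D_if_\eta$, by \eqref{def1} and
\eqref{def2}. In the third, \eqref{def1} gives
$D_if_\eta=D_i(D_i-1)f_{\eta^i}=0$. Finally, \eqref{def3} says that
$f_\eta=\omega f_{\rho\eta}$, which is $\rho F=\omega F$.
\end{proof}

\section{Stationary distribution}
\label{sec:stationary}

Write $y_j=1/x_j$ for the rates. For distinct sites $j$ and $k$, define
\[
R_{jk}=\frac{y_j}{y_j-y_k}+\frac{y_k}{y_k-y_j}\,\tau_{jk},
\qquad
U_j=R_{j,j+1}R_{j,j+2}\cdots R_{j,j+n-1}.
\]
Note that $R_{jk}1=1$ and $R_{i,i+1}=D_i\tau_i$. We first show that on a KZ
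vector, the effect of a bell can be moved from the particles to the variables.

\begin{lem}
\label{lem:bell}
If $G$ is a KZ vector on $\Omega_\lambda$, then $B_jG=U_jG$ for all $j$.
\end{lem}

\begin{proof}
In $B_1G=\rho\,\sigma_{n-1}\cdots\sigma_1G$, replace the operator next to $G$
by its counterpart in \eqref{KZ}, commute the counterpart past the remaining
maps on configurations, and repeat. This gives
\[
B_1G=D_1\cdots D_{n-1}\,\omega G.
\]
The substitution $w_k=\tau_{k-1}\cdots\tau_1$ sends $x_1$ to $x_k$ and fixes
$x_{k+1}$, so that $D_kw_{k+1}=R_{k,k+1}w_k=w_kR_{1,k+1}$. As $w_n=\omega$ and
$w_1=1$, applying this for $k=n-1,\dots,1$ yields
$D_1\cdots D_{n-1}\,\omega=U_1$.

The other sites follow by rotation. We have $U_j\omega=\omega U_{j+1}$, so if
$B_jG=U_jG$, then
\[
\omega B_{j+1}G=B_{j+1}\rho G=\rho B_jG=U_j\rho G=U_j\omega G
=\omega U_{j+1}G.
\qedhere
\]
\end{proof}

\begin{prop}
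\label{prop:identity}
As operators on $\QQ(x_1,\dots,x_n)$,
\[
\sum_{j=1}^n y_jU_j=\sum_{j=1}^n y_j.
\]
\end{prop}

\begin{proof}
Expand the product $U_j$. Its terms are indexed by the sets $S$ of sites
containing $j$: we take the second summand of $R_{jk}$ when $k\in S$, and the
first when $k\notin S$. For any site $k$, let $k^-$ be the first element of
$S$ in the list $k-1,k-2,\dots$.

Let $j,k_1,\dots,k_r$ be the elements of $S$ in clockwise order. The product
$\tau_{jk_1}\cdots\tau_{jk_a}$ is the cyclic substitution
$y_j\mapsto y_{k_a}\mapsto\dots\mapsto y_{k_1}\mapsto y_j$. So when all the
transpositions are moved to the right, the coefficient taken from $R_{jk}$ has
its $y_j$ replaced by $y_{k^-}$ and keeps its $y_k$. The term indexed by $S$
is therefore
\[
\Bigg(\prod_{k\notin S}\frac{y_{k^-}}{y_{k^-}-y_k}
\prod_{k\in S\setminus\{j\}}\frac{y_k}{y_k-y_{k^-}}\Bigg)\,c_S,
\]
where $c_S$ substitutes $y_{k^-}$ for $y_k$ for each $k\in S$. If $|S|\geq2$,
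then $y_j$ times this term equals $(y_j-y_{j^-})\,W_S\,c_S$, where
\[
W_S=\prod_{k\notin S}\frac{y_{k^-}}{y_{k^-}-y_k}
\prod_{k\in S}\frac{y_k}{y_k-y_{k^-}}.
\]
Neither $W_S$ nor $c_S$ depends on $j$, and
\[
\sum_{j\in S}(y_j-y_{j^-})=0.
\]
Hence only the singletons $S$ contribute to $\sum_jy_jU_j$. For these $c_S$ is
the identity, so $\sum_jy_jU_j$ is multiplication by a rational function.
Since $U_j1=1$, that function is $\sum_jy_j$.
\end{proof}

\begin{cor}
\label{cor:KZ}
Let $G=\sum_{\eta\in\Omega_\lambda}g_\eta[\eta]$ be a KZ vector with
polynomial coefficients. Then for all positive $x_1,\dots,x_n$,
\[
g_\eta(x)=\pi(\eta)\sum_{\zeta\in\Omega_\lambda}g_\zeta(x).
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:bell} and Proposition~\ref{prop:identity}, $G$ satisfies
\eqref{balance}. This is an identity of Laurent polynomials, so it holds at
all positive values of the $x_i$, whether distinct or not. Now apply
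Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:KZ} to the vector $F$ of Lemma~\ref{lem:KZ}. By
\eqref{norm}, its coefficients sum to $Z_\lambda>0$.
\end{proof}

\section{Multiline diagrams}
\label{sec:multiline}

The multiline form of the theorem follows from Theorem~\ref{thm:main} and
\cite{CMW22}. Here we derive it from Corollary~\ref{cor:KZ} alone, by checking
\eqref{KZ} one row at a time. Rows are treated as operators on words, as in
\cite{AAMP11,AGS20}. The check itself is the case $q=1$, $t=0$ of the exchange
relations proved in \cite{CMW22}, and in this case it is brief.

A \emph{multiline diagram} is a sequence $(A_1,\dots,A_s)$ of sets of sites
with $|A_r|=M_r$. Its \emph{weight} is $x^{A_1}\cdots x^{A_s}$, where
$x^A=\prod_{k\in A}x_k$. The rows are labelled from $r=s$ down to $r=1$.
Suppose that the word $u$ holds the labels of row $r+1$, with zeros elsewhere,
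and let $A=A_r$. The particles (nonzero entries) of $u$ move in decreasing
order of label. A particle at $k$ claims the first unclaimed site of $A$ among
$k,k+1,\dots$, and gives that site its label. The remaining sites of $A$ are
labelled $r$, and the sites outside $A$ are labelled $0$. Call the resulting
word $Q_Au$, leaving $r$ implicit. The \emph{bottom row} of the diagram is
$Q_{A_1}\cdots Q_{A_s}(0,\dots,0)\in\Omega_\lambda$.

\begin{thm}[Ayyer--Martin]
\label{thm:multiline}
Let $g_\eta$ be the total weight of the multiline diagrams with bottom row
$\eta$. Then $\pi(\eta)=g_\eta/\prod_{r=1}^se_{M_r}(x)$.
\end{thm}

The set of sites claimed by a collection of particles does not depend on the
order in which they move. Indeed, consider two consecutive movers. If their
first available sites differ, each takes its own in either order. If these
coincide, the pair takes that site and the next available one in either order.
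So, writing $u^{\geq h}=\{k:u_k\geq h\}$,
\begin{equation}
\label{levels}
(Q_Au)^{\geq h}=
\begin{cases}
A & \text{if }1\leq h\leq r,\\
\text{the set claimed by the particles in }u^{\geq h} & \text{if }h>r.
\end{cases}
\end{equation}
In particular, ties between equal labels may be broken arbitrarily, and
$\rho Q_A=Q_{A+1}\rho$.

Fix $1\leq i<n$, and write $\sigma=\sigma_i$, $D=D_i$ and $I=\{i,i+1\}$. We
let $\sigma$ act on sets through their indicator words, so that
$(\sigma u)^{\geq h}=\sigma(u^{\geq h})$.

\begin{lem}
\label{lem:row}
The following hold.
\begin{enumerate}
\item[(a)] If $i\notin A$, then $Q_A\sigma=Q_A$.
\item[(b)] If $i+1\notin A$, then $\sigma Q_A=Q_A$.
\item[(c)] If $i+1\in A$, then $\sigma Q_A=Q_{\sigma A}\,\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), a particle starting at $i$ behaves like one starting at $i+1$. In (b),
the label at $i+1$ is $0$.

For (c), by \eqref{levels} it is enough to show the following. If particles at
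the sites of a set $C$ claim $E\subseteq A$, and particles at the sites of
$\sigma C$ claim $E'\subseteq\sigma A$, then $E'=\sigma E$. In both procedures
let the particles starting in $I$ move first, the one at $i$ before the one at
$i+1$. In both, exactly $\min(|C\cap I|,|A\cap I|)$ of them stop in $I$, and
any other continues from $i+2$. Every later particle which reaches $I$ enters
it at $i$, and stops in $I$ exactly when a site there is available. Hence $E$
and $E'$ agree outside $I$ and have the same size inside $I$. In the second
procedure $i\in\sigma A$, and a particle starts at $i+1$ only if another
starts at $i$, so $i+1$ cannot be claimed before $i$. Thus $E'=\sigma E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiline}]
Put $G_{s+1}=[(0,\dots,0)]$ and
\[
G_r=\sum_{|A|=M_r}x^AQ_AG_{r+1}.
\]
Then $G_1=\sum_\eta g_\eta[\eta]$, and its coefficients sum to
$\prod_re_{M_r}(x)$. By Corollary~\ref{cor:KZ} it suffices to show that $G_1$
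is a KZ vector. Clearly $G_{s+1}$ is one. Suppose that $G=G_{r+1}$ is one.

Since $\rho Q_A=Q_{A+1}\rho$ and $x^A=\omega x^{A+1}$, we have
$\rho G_r=\omega G_r$. It remains to show that $DG_r=\sigma G_r$. If
$|A\cap I|\neq1$, then $x^A$ commutes with $D$, and $Q_A\sigma=\sigma Q_A$ by
Lemma~\ref{lem:row}. So $D$ and $\sigma$ agree on the term $x^AQ_AG$. The
other terms come in pairs $A$ and $\sigma A$ with $A\cap I=\{i+1\}$. Apart
from the factor $x^{A\setminus I}$, which commutes with $D$, such a pair
contributes
\[
H=x_iQ_{\sigma A}G+x_{i+1}Q_AG.
\]
The definition of $D$ gives the operator identities $Dx_i=x_i+x_{i+1}D$ and
$Dx_{i+1}=x_i(D-1)$. As $DG=\sigma G$, we obtain
\[
DH=x_iQ_{\sigma A}G+x_{i+1}Q_{\sigma A}\,\sigma G+x_iQ_A(\sigma-1)G.
\]
The last term vanishes by Lemma~\ref{lem:row}(a), and the first two add up to
$\sigma H$ by (b) and (c).
\end{proof}

\end{document}
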